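\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\Q}{\mathcal{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\e}{\mathbf{e}}

\begin{document}

\begin{center}
\Large{\textbf{The discrete collision-induced breakage equation with mass transfer: uniqueness and global stability of stationary solutions}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{quote}
{\small {\bf Abstract.} The large time behaviour of the discrete collision-induced breakage equation is studied for the uniform daughter distribution function and the collision kernels $a_{i,j}=A(i^\alpha j^\beta+i^\beta j^\alpha)$, with $\alpha\le\beta\le1$, $\alpha<1$ and $\beta>0$. Ali, Giri and Lauren\c{c}ot constructed a stationary solution with prescribed number of clusters and prescribed mass, and asked whether it is unique and whether it attracts the dynamics. Uniqueness is proved here whenever $\alpha\ge0$. Global attraction, at an exponential rate, is proved for all sum kernels ($\alpha=0$), for all product kernels ($\alpha=\beta$), and for $0<\alpha\le\alpha_0(\beta)$ when $\beta<1$. There is no restriction on the mass or on the distance to equilibrium, and detailed balance is not used. The proofs rest on a comparison principle for the order defined by test sequences with concave Ces\`aro means.}
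\end{quote}

\vspace{.3cm}

\section{Introduction}

When two raindrops or two particles of a planetary ring collide, their matter may be shared anew among the fragments, and one of these may be larger than both incoming particles. In such systems the observed size distribution is commonly interpreted as a stationary state of the collision process \cite{PNAS,Sri}. This interpretation presupposes that the conserved quantities single out one stationary state and that the dynamics leads to it. The present work establishes these two properties for a basic model of collisions with mass transfer.

Let $w_i(t)\ge0$ be the concentration at time $t$ of clusters with size $i\in\mathbb N=\{1,2,\dots\}$. The discrete collision-induced breakage equation is
\begin{align}
\frac{dw_i}{dt}&=\Q_i(w):=\frac12\sum_{j+k>i}B_{j,k}^i\,a_{j,k}w_jw_k-\sum_{j=1}^\infty a_{i,j}w_iw_j,\qquad i\in\mathbb N,\label{EQ}\\
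w_i(0)&=w_i^{\rm in},\qquad i\in\mathbb N.\label{IC}
\end{align}
Here $a_{j,k}=a_{k,j}$ is the collision kernel, and $B_{j,k}^i$ is the mean number of fragments with size $i$ produced by a collision between sizes $j$ and $k$. Throughout the paper $B$ is the uniform daughter distribution function
\begin{equation}\label{UNIF}
B_{j,k}^i=\frac{2}{j+k-1},\qquad 1\le i\le j+k-1.
\end{equation}
Each collision thus cuts the total size $j+k$ into two pieces at a uniformly chosen place, and it conserves both the number of clusters and the mass.

The mathematical study of \eqref{EQ}, coupled with coagulation, goes back to \cite{LW}. If mass transfer is forbidden, only monomers survive in the long run \cite{AGL2,LW}; see also \cite{AL} for recent existence results in that case, and \cite{JG} for the continuous equation with mass transfer. Ali, Giri and Lauren\c{c}ot \cite{AGL} showed that mass transfer changes the picture. For the kernels
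\begin{equation}\label{KER}
a_{i,j}=A\big(i^\alpha j^\beta+i^\beta j^\alpha\big),\qquad A>0,\quad \alpha\le\beta\le1,\quad \alpha<1,\quad\beta>0,
\end{equation}
and a class of daughter distribution functions whose first example is \eqref{UNIF}, they constructed a stationary solution with any given number of clusters $\rho_0$ and mass $\rho_1>\rho_0$. Their construction uses a fixed point theorem, and they asked whether $(\rho_0,\rho_1)$ determines this solution and whether it attracts the dynamics.

For a constant kernel, \eqref{EQ} is a discrete form of Ulam's redistribution problem, also known as the uniform reshuffling model, for which convergence to equilibrium is well understood \cite{BM,CJM}. The relative entropy used there remains a Lyapunov functional under detailed balance, but this condition fails for almost all the kernels \eqref{KER}; see Remark~\ref{REMDB}. For related cluster equations without detailed balance, convergence is known for small mass \cite{FM}, for special rates accessible to the Laplace transform \cite{DLP}, for a class of bounded coagulation kernels \cite{BT}, and for exchange of single monomers under monotonicity conditions on the rates \cite{EV}. It cannot be taken for granted. Periodic solutions exist for a Becker--D\"oring system with atomization \cite{PV}, and persistent oscillations are seen numerically for kernels of the form \eqref{KER} when collisions lead to coalescence or shattering \cite{MKSTB}. To our knowledge, neither question of \cite{AGL} has been answered so far for a kernel without detailed balance.

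We answer the first question for every kernel \eqref{KER} with $\alpha\ge0$. We answer the second one for the sum kernels, the product kernels, and a set of exponents $(\alpha,\beta)$ with non-empty interior. Both answers are positive and hold for all $\rho_1>\rho_0>0$.

The method relies on the shape of the kernel rather than on its explicit form. For a sequence $F$, put $D_iF=2F_i-F_{i-1}-F_{i+1}$ for $i\ge2$. We consider symmetric kernels such that, for each $k\ge1$,
\begin{subequations}\label{K}
\begin{equation}\label{Ka}
i\mapsto a_{i,k}\ \text{ is positive and concave},\qquad i\mapsto i\,a_{i,k}\ \text{ is convex}.
\end{equation}
Then $a_{i,k}$ is non-decreasing in $i$, it is bounded by $a_{2,2}\,ik$, and $a_{\infty,k}:=\lim_{i\to\infty}a_{i,k}/i$ exists. The second condition is that, for all $i\ge2$ and $j\ge1$,
\begin{equation}\label{Kb}
k\mapsto\frac{D_i\,a_{\cdot,k}}{a_{j,k}}\quad\text{and}\quad k\mapsto\frac{a_{\infty,k}}{a_{j,k}}\quad\text{are non-increasing}.
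\end{equation}
\end{subequations}

\begin{example}\label{EX}
Every kernel \eqref{KER} with $\alpha\ge0$ satisfies \eqref{Ka}. For $\beta\in[0,1]$, the sum kernel $i^\beta+j^\beta$ also satisfies \eqref{Kb}, because the numerators do not depend on $k$. So does the product kernel $(ij)^\beta$, because the quotients do not depend on $k$.

More generally, \eqref{K} holds for $(i^\beta+j^\beta)^\theta$ with $\beta,\theta\in(0,1]$. Indeed, for $a(x,y)=S^\theta$ with $S=x^\beta+y^\beta$, the function
\[
-\partial_x^2a=\theta\beta(1-\beta)x^{\beta-2}S^{\theta-1}+\theta(1-\theta)\beta^2x^{2\beta-2}S^{\theta-2}
\]
is non-negative, non-increasing in $y$, and at most $\partial_xa/x$.
\end{example}

\begin{remark}\label{REMDB}
Detailed balance means that $a_{j,k}w_jw_k$ depends only on $j+k$ for some positive sequence $w$. For the kernels \eqref{KER} it holds if and only if $\gamma:=\beta-\alpha\in\{0,1\}$. In these two cases one may take $w_i=i^{-\alpha}z^i$. Conversely, detailed balance forces
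\[
1-\frac{a_{j,k}\,a_{j+1,k+1}}{a_{j+1,k}\,a_{j,k+1}}=\frac{((j+1)^\gamma-j^\gamma)((k+1)^\gamma-k^\gamma)}{((j+1)^\gamma+k^\gamma)(j^\gamma+(k+1)^\gamma)}
\]
to depend only on $j+k$. For $\gamma>0$ and large $n$, this quantity has order $n^{-2}$ at $(n,n)$ and order $n^{-1-\gamma}$ at $(1,2n-1)$.
\end{remark}

The proofs use a family of linear functionals $U_n$ which, together with the number of clusters, determine $w$. Under \eqref{K}, whenever the time derivative of $U_n$ vanishes, the equation for $U_n$ depends monotonically on all the other $U_l$. Moreover, replacing a fraction of the clusters by monomers yields a strict subsolution. These two facts force every compact invariant set with given number and mass to be a single point. This last step follows the idea of Krasnosel'ski\u{\i}'s uniqueness argument for monotone concave operators \cite{Kra}. The test sequences that arise are discrete counterparts, up to sign, of the functions that are convex on the average in the sense of \cite{BO}.

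\subsection{Outline}
The results are stated in Section~\ref{SEC2}. Section~\ref{SEC3} contains the comparison principle and the proof of Theorem~\ref{TH3}. Uniqueness of stationary solutions (Theorem~\ref{TH1}) is proved in Section~\ref{SEC4}, and exponential convergence (Theorem~\ref{TH2}) in Section~\ref{SEC5}.

\section{Main results}\label{SEC2}

\subsection{Notation}
For $r\ge0$, $Y_r$ is the space of real sequences $y$ with $\|y\|_r:=\sum_ii^r|y_i|<\infty$, and $Y_r^+$ is its positive cone. We write
\[
M_r(y)=\sum_{i\ge1}i^ry_i\quad(r\in\mathbb R),\qquad \langle F,y\rangle=\sum_{i\ge1}F_iy_i,\qquad \e=(\delta_{i,1})_{i\ge1}.
\]
Every kernel in this paper is bounded by a multiple of $ij$. Hence $\Q(y)=\Q(y,y)$ for a continuous symmetric bilinear map $\Q:Y_1\times Y_1\to Y_0$, and
\begin{equation}\label{WEAK}
\begin{split}
\langle F,\Q(y,h)\rangle&=\frac12\sum_{j,k\ge1}a_{j,k}\,\Delta F(j,k)\,y_jh_k,\\
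\Delta F(j,k)&:=\frac{2}{j+k-1}\sum_{i=1}^{j+k-1}F_i-F_j-F_k,
\end{split}
\end{equation}
whenever $F_i=O(i^r)$ and $y,h\in Y_{r+1}$ for some $r\ge0$. Note that $\Delta F=0$ if $F$ is affine, and that $\Q(\e)=0$.

\subsection{Solutions}

\begin{definition}
A solution to \eqref{EQ}--\eqref{IC} is a map $w:[0,\infty)\to Y_1^+$ with continuous components and constant mass $M_1(w)$, such that $w_i(t)=w_i^{\rm in}+\int_0^t\Q_i(w(s))\,ds$ for all $i\ge1$ and $t\ge0$. A stationary solution is an element $w$ of $Y_1^+$ with $\Q(w)=0$.
\end{definition}

By \eqref{WEAK}, $M_0$ is constant along every solution. Always $M_0\le M_1$, with equality only for multiples of $\e$, and we leave this trivial case aside. We use the following existence results.

\begin{theorem}[\cite{AGL}]\label{TH0}
Assume \eqref{UNIF} and \eqref{KER}. For each $w^{\rm in}\in Y_1^+$ there is a solution $w$ to \eqref{EQ}--\eqref{IC} such that
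\begin{equation}\label{MOM}
\sup_{t\ge1}M_r(w(t))<\infty\qquad\text{for all }r>1.
\end{equation}
For all $\rho_1>\rho_0>0$ there is a stationary solution $w^\star$ with
\begin{equation}\label{CONS}
M_0(w^\star)=\rho_0,\qquad M_1(w^\star)=\rho_1.
\end{equation}
\end{theorem}

\subsection{Stationary solutions}

\begin{theorem}\label{TH1}
Assume \eqref{UNIF} and \eqref{KER}.
\begin{itemize}
\item[(a)] If $\alpha\ge0$, then for all $\rho_1>\rho_0>0$ there is exactly one stationary solution $w^\star$ satisfying \eqref{CONS}.
\item[(b)] If $\alpha<\beta$, with $\alpha$ of either sign, then two non-zero stationary solutions with the same ratio $M_\alpha/M_\beta$ are proportional.
\end{itemize}
\end{theorem}

\subsection{Large time behaviour}

\begin{theorem}\label{TH2}
For each $\beta\in(0,1)$ there is $\alpha_0(\beta)>0$, depending only on $\beta$, with the following property. Assume \eqref{UNIF}, \eqref{KER}, and one of the conditions
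\[
\text{\rm(i) }\alpha=0,\qquad\text{\rm(ii) }\alpha=\beta,\qquad\text{\rm(iii) }\beta<1\text{ and }0<\alpha\le\alpha_0(\beta).
\]
Let $w^{\rm in}\in Y_1^+$ with $\rho_0:=M_0(w^{\rm in})<\rho_1:=M_1(w^{\rm in})$. Let $w$ be a solution to \eqref{EQ}--\eqref{IC} satisfying \eqref{MOM}, and let $w^\star$ be the stationary solution satisfying \eqref{CONS}. Then for each $r\ge1$ there are $C>0$ and $\omega>0$ such that
\[
\|w(t)-w^\star\|_r\le Ce^{-\omega t},\qquad t\ge1.
\]
The rate $\omega$ depends only on $A$, $\alpha$, $\beta$, $\rho_0$, $\rho_1$ and $r$.
\end{theorem}

Convergence in cases (i) and (ii) is a special case of a result which needs neither homogeneity nor an explicit kernel.

\begin{theorem}\label{TH3}
Assume \eqref{UNIF} and \eqref{K}, and let $\rho_1>\rho_0>0$. There is at most one stationary solution satisfying \eqref{CONS}. Every solution with $M_0=\rho_0$ and $M_1=\rho_1$ whose trajectory $\{w(t):t\ge1\}$ is relatively compact in $Y_1$ converges in $Y_1$ to such a stationary solution.
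\end{theorem}

\begin{remark}
These results do not settle the questions of \cite{AGL} in full. For $\alpha<0$, Theorem~\ref{TH1}~(b) reduces the stationary problem to one parameter, but we do not prove that $\rho_1/\rho_0$ determines this parameter. Attraction remains open for the exponents not listed in Theorem~\ref{TH2}. The number $\alpha_0(\beta)$ is not computed; the point of case (iii) is that it does not depend on $\rho_1/\rho_0$.
\end{remark}

Replacing $w(t)$ by $w(t/\rho_0)/\rho_0$, and rescaling time once more, we assume from now on that
\[
\rho_0=1,\qquad \rho:=\rho_1>1,\qquad\text{and }A=1\text{ in \eqref{KER}}.
\]

\section{A comparison principle}\label{SEC3}

\subsection{Test sequences}
For $n\ge2$ and $i\ge1$ we set
\[
\varphi^n_i=(n+1-2i)\mathbf 1_{i\le n},\qquad
\psi^n_i=n-1-\varphi^n_i=\begin{cases}2(i-1),&i\le n,\\ n-1,&i>n,\end{cases}
\]
and $\psi^\infty_i=2(i-1)$. For $2\le n\le\infty$ and $y\in Y_1$ we define
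\[
U_n(y)=\langle\psi^n,y\rangle .
\]
Then $U_n(\e)=0$, and $U_n(y)>0$ if $y\in Y_1^+$ is not a multiple of $\e$. As $n\to\infty$, $U_n$ converges to $U_\infty=2(M_1-M_0)$, uniformly on compact subsets of $Y_1$.

\begin{lemma}\label{LREP}
Let $F$ be a sequence with $\sum_i|D_iF|<\infty$, and define
\begin{equation}\label{COEF}
c_l(F)=\frac1{l^3-l}\sum_{i=2}^li(i-1)D_iF\quad(l\ge2),\qquad c_\infty(F)=\lim_{i\to\infty}\frac{F_i}{2i}.
\end{equation}
Then $\sum_l|c_l(F)|<\infty$ and, for every $h\in Y_1$ with $M_0(h)=0$,
\begin{equation}\label{REP}
\langle F,h\rangle=\sum_{2\le l\le\infty}c_l(F)\,U_l(h).
\end{equation}
If $F_i=0$ for $i>n$, then
\begin{equation}\label{FAR}
c_l(F)=-\frac{2}{l^3-l}\sum_{i=1}^nF_i,\qquad n<l<\infty.
\end{equation}
\end{lemma}

\begin{proof}
Since $\sum_{l\ge i}(l^3-l)^{-1}=1/(2i(i-1))$, the coefficients are summable. The same formula and a telescoping sum give
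\[
\min\{i,r\}-1=\sum_{r\le l<\infty}\frac{r(r-1)}{l^3-l}\,\psi^l_i,\qquad r\ge2,\ i\ge1.
\]
We insert this in the identity
\[
F_i=F_1+\sum_{r\ge2}D_rF\,(\min\{i,r\}-1)+c_\infty(F)\,\psi_i^\infty
\]
and obtain $F=F_1+\sum_lc_l(F)\psi^l$. As $0\le\psi^l_i\le2i$, \eqref{REP} follows. Finally, induction on $l$ shows that
\[
(l^3-l)\,c_l(F)=l(l+1)F_l-l(l-1)F_{l+1}-2\sum_{i=1}^lF_i,
\]
which yields \eqref{FAR}.
\end{proof}

Taking for $F$ the indicator of one size, we see that $M_0(y)$ and the numbers $U_l(y)$ determine $y$. Note also that a non-decreasing concave sequence has non-negative coefficients $c_l$.

We next compute the effect of a collision on $\psi^n$. We have
\begin{equation}\label{PARTIAL}
\sum_{i=1}^j\varphi^n_i=j\,(n-j)_+,\qquad j\ge1,
\end{equation}
and therefore
\begin{equation}\label{DPSI}
\Delta\psi^n(j,k)=\varphi^n_j+\varphi^n_k-2(n+1-j-k)_+ .
\end{equation}
In particular,
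\begin{equation}\label{DPSI2}
\Delta\psi^n(j,k)=\begin{cases}-2(j+k-n-1)_+,& j,k\le n,\\ n+1-2j,& j\le n<k,\\ 0,& j,k>n.\end{cases}
\end{equation}
For $y\in Y_1^+$ and finite $n\ge2$, we define the sequence
\[
F^{n,y}_j=\sum_{k\ge1}a_{j,k}\,\Delta\psi^n(j,k)\,y_k,\qquad j\ge1.
\]
It is linear in $y$, and \eqref{WEAK} reads
\begin{equation}\label{ROW}
2\,U_n(\Q(y,h))=\langle F^{n,y},h\rangle,\qquad h\in Y_1.
\end{equation}
For monomers, \eqref{DPSI2} gives
\begin{equation}\label{MONO}
F^{n,\e}_j=(n-1)\,a_{j,1}\mathbf 1_{j>n}.
\end{equation}

\subsection{Sign of the coefficients}

\begin{lemma}\label{LSIGN}
Assume \eqref{Ka}. Let $y\in Y_1^+$ and $n\ge2$, and put $\nu_j=\sum_ka_{j,k}y_k$. Then Lemma~\ref{LREP} applies to $F^{n,y}$, and the following hold.
\begin{itemize}
\item[(a)] For $2\le l<n$, $c_l(F^{n,y})\ge0$.
\item[(b)] For $n<l\le\infty$,
\begin{equation}\label{LOW}
c_l(F^{n,y})\ge\sum_{k=1}^nc_l(a_{\cdot,k})\,\varphi^n_ky_k+\frac{2}{l^3-l}\sum_{j=1}^{n-1}j(n-j)(\nu_{j+1}-\nu_j).
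\end{equation}
The last term is non-negative, and is understood to be zero if $l=\infty$.
\item[(c)] If $U_n(\Q(y))=0$, then $\sum_kg_k\varphi^n_k\nu_ky_k\ge0$ for every non-negative and non-increasing sequence $g$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{DPSI},
\begin{equation}\label{SPLIT}
F^{n,y}_j=\sum_{k=1}^na_{j,k}\varphi^n_ky_k+G_j,\qquad G_j:=\varphi^n_j\nu_j-2\sum_{k}a_{j,k}(n+1-j-k)_+y_k,
\end{equation}
and $G_j=0$ for $j>n$. Hence $F^{n,y}$ is a finite linear combination of non-decreasing concave sequences plus a finitely supported one, so Lemma~\ref{LREP} applies.

(a) For $j_0\ge0$, the sequence $j\mapsto(j-j_0)a_{j,k}$ is convex by \eqref{Ka}, and so is its positive part. By \eqref{DPSI2}, $F^{n,y}$ is thus concave on $\{1,\dots,n\}$. Hence $D_iF^{n,y}\ge0$ for $2\le i<n$, and (a) follows from \eqref{COEF}.

(b) We have $G_j\le\varphi^n_j\nu_j$. Summation by parts and \eqref{PARTIAL} give
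\[
-\sum_jG_j\ge-\sum_j\varphi^n_j\nu_j=\sum_{j=1}^{n-1}j(n-j)(\nu_{j+1}-\nu_j),
\]
which is non-negative because $\nu$ is non-decreasing. We now apply \eqref{FAR} to $G$ and use \eqref{SPLIT}.

(c) By \eqref{WEAK} and \eqref{DPSI}, the equality $U_n(\Q(y))=0$ means that
\[
\sum_k\varphi^n_k\nu_ky_k=\sum_{j,k}a_{j,k}(n+1-j-k)_+\,y_jy_k\ge0.
\]
Let $k_0=\lfloor(n+1)/2\rfloor$. Then $\varphi^n_k\ge0$ for $k\le k_0$ and $\varphi^n_k\le0$ for $k>k_0$. Hence $g_k\varphi^n_k\ge g_{k_0}\varphi^n_k$ for all $k$, and (c) follows.
\end{proof}

\begin{definition}\label{DCOOP}
A sequence $y\in Y_1^+$ is cooperative if, for every finite $n\ge2$ such that $U_n(\Q(y))=0$, one has $c_l(F^{n,y})\ge0$ for all $l\in\{2,3,\dots,\infty\}\setminus\{n\}$.
\end{definition}

Under \eqref{Ka}, $\e$ is cooperative by parts (a) and (b) of Lemma~\ref{LSIGN}, since $\varphi^n_1>0$.

\begin{lemma}\label{LCOOP}
Under \eqref{K}, every non-zero $y\in Y_1^+$ is cooperative.
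\end{lemma}

\begin{proof}
By \eqref{COEF} and \eqref{Kb}, for $k<k'$ and every $j$,
\[
c_l(a_{\cdot,k'})\,a_{j,k}\le c_l(a_{\cdot,k})\,a_{j,k'}.
\]
Multiplying by $y_j$ and summing over $j$, we find that $g_k:=c_l(a_{\cdot,k})/\nu_k$ is non-increasing. It is also non-negative. If $U_n(\Q(y))=0$, the first sum in \eqref{LOW} is then non-negative by Lemma~\ref{LSIGN}~(c), and parts (a) and (b) of that lemma complete the proof.
\end{proof}

\subsection{Invariant sets}

\begin{definition}
An invariant set of mass $\rho>1$ is a non-empty compact set $\A\subset Y_1^+$ on which $M_0=1$ and $M_1=\rho$, and such that every point of $\A$ lies on a curve $\mathbb R\to\A$ whose components are of class $C^1$ and solve \eqref{EQ}.
\end{definition}

A stationary solution with $M_0=1$ and $M_1=\rho$ forms an invariant set. So does the $\omega$-limit set of a solution with these moments whose trajectory for $t\ge1$ is relatively compact in $Y_1$. Indeed, the components of such a solution are uniformly Lipschitz continuous. Along a subsequence, the translates $w(t_m+\cdot)$ with $t_m\to\infty$ therefore converge on $\mathbb R$, first componentwise and then in $Y_1$ by compactness. The limit solves \eqref{EQ} because $\Q$ is continuous.

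We repeatedly use the following fact. If a functional is differentiable along the solutions in $\A$, then its time derivative vanishes at each point where it attains its maximum or its minimum over $\A$.

\begin{lemma}\label{LPOS}
If the kernel is positive, all components of an element of an invariant set are positive.
\end{lemma}

\begin{proof}
Suppose that $w\in\A$ and $w_i=0$. Then $w$ minimizes the $i$th component over $\A$, so $\Q_i(w)=0$. This means that $w_jw_k=0$ whenever $j+k>i$. Hence the support of $w$ has a largest element $J$, and $J\ge2$ because $\rho>1$. The same argument applies to $i=J+1$. Since $2J>J+1$, it gives $w_J^2=0$, a contradiction.
\end{proof}

The next result is the core of the paper.

\begin{prop}\label{PCOMP}
Assume \eqref{Ka}. Let $\A$ and $\A'$ be invariant sets of masses $\rho\ge\rho'>1$, all of whose elements are cooperative. Then
\[
U_n(w)\ge U_n(w')\qquad\text{for all }w\in\A,\ w'\in\A',\ 2\le n\le\infty.
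\]
In particular, each of the two sets consists of a single stationary solution.
\end{prop}

\begin{proof}
The quotient $U_n(w)/U_n(w')$ is positive and continuous on the compact set $\A\times\A'\times\{2,3,\dots,\infty\}$. Let $\lambda>0$ be its minimum, attained at $(w,w',n)$, and assume for contradiction that $\lambda<1$.

For $n=\infty$ the quotient equals $(\rho-1)/(\rho'-1)\ge1$, so $n$ is finite. The point $w$ minimizes $U_n$ over $\A$, and $w'$ maximizes $U_n$ over $\A'$. Therefore
\begin{equation}\label{CRIT}
U_n(\Q(w))=U_n(\Q(w'))=0.
\end{equation}
We set
\[
v=\lambda w'+(1-\lambda)\e,\qquad h=w-v.
\]
Then $M_0(h)=0$. Since $U_l(\e)=0$, the definition of $\lambda$ gives $U_l(h)\ge0$ for all $l$, and $U_n(h)=0$.

On the one hand, $\Q(w)-\Q(v)=\Q(w+v,h)$. By \eqref{ROW} and \eqref{REP},
\[
2\,U_n\big(\Q(w)-\Q(v)\big)=\sum_{l\ne n}\Big[c_l(F^{n,w})+\lambda c_l(F^{n,w'})+(1-\lambda)c_l(F^{n,\e})\Big]U_l(h).
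\]
Every term is non-negative, by \eqref{CRIT} and because $w$, $w'$ and $\e$ are cooperative. Hence $U_n(\Q(v))\le U_n(\Q(w))=0$.

On the other hand, $\Q(v)=\lambda^2\Q(w')+2\lambda(1-\lambda)\Q(\e,w')$. By \eqref{CRIT}, \eqref{ROW}, \eqref{MONO} and Lemma~\ref{LPOS},
\[
U_n(\Q(v))=\lambda(1-\lambda)(n-1)\sum_{j>n}a_{j,1}w'_j>0.
\]
This contradiction shows that $\lambda\ge1$.

Applying the inequality to the pair $(\A,\A)$, we see that each $U_n$ is constant on $\A$. Thus $\A$ is a single point, which is stationary by invariance. The same holds for $\A'$.
\end{proof}

\subsection{Proof of Theorem~\ref{TH3}}
By Lemma~\ref{LCOOP} and Proposition~\ref{PCOMP}, every invariant set is a single stationary solution. Two stationary solutions satisfying \eqref{CONS} form an invariant set, so they coincide. A solution with relatively compact trajectory has an invariant $\omega$-limit set, so it converges in $Y_1$ to a stationary solution satisfying \eqref{CONS}. \qed

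\section{Stationary solutions}\label{SEC4}

In this section the kernel is given by \eqref{KER}, and $\gamma=\beta-\alpha$. With a non-zero stationary solution $w$ we associate two probability distributions and their tails:
\[
p_i=\frac{i^\alpha w_i}{M_\alpha(w)},\qquad q_i=\frac{i^\beta w_i}{M_\beta(w)},\qquad P_n=\sum_{i>n}p_i,\qquad Q_n=\sum_{i>n}q_i .
\]
Since $q_i/p_i$ is non-decreasing on the support of $w$, we have $Q_n\ge P_n$.

\begin{lemma}\label{LTAIL}
For $n\ge2$,
\begin{equation}\label{TAIL}
(n-1)(P_n+Q_n)=2\sum_{j=1}^{n-1}P_jQ_{n-j}.
\end{equation}
Moreover, $w\in Y_r$ for every $r\ge0$.
\end{lemma}

\begin{proof}
Checking the three cases of \eqref{DPSI2}, we find
\[
\Delta\psi^n(j,k)=(n-1)(\mathbf 1_{j>n}+\mathbf 1_{k>n})-2\sum_{i=1}^{n-1}\mathbf 1_{j>i}\,\mathbf 1_{k>n-i}.
\]
The equality $U_n(\Q(w))=0$ reads $\sum_{j,k}\Delta\psi^n(j,k)p_jq_k=0$, which is \eqref{TAIL}.

The sequence $S_n=P_n+Q_n$ decreases to zero, and \eqref{TAIL} implies
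\[
S_n\le4\,S_{\lfloor n/2\rfloor}\cdot\frac1{n-1}\sum_{j=1}^{n-1}S_j .
\]
The Ces\`aro mean on the right tends to zero. Hence $S_n$ decays faster than any power of $n$, and so does $w_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH1}~(a)]
Existence is given by Theorem~\ref{TH0}. Let $w$ and $w'$ be two stationary solutions with $M_0=1$ and $M_1=\rho$. If $\alpha=0$, they coincide by Example~\ref{EX} and Theorem~\ref{TH3}.

Let $\alpha>0$, and let $p$ and $p'$ be associated with $w$ and $w'$. They belong to $Y_1^+$ by Lemma~\ref{LTAIL}, and neither is equal to $\e$. The operator $\Q$ involves the kernel and $w$ only through the products
\[
a_{j,k}w_jw_k=M_\alpha(w)^2\,(j^\gamma+k^\gamma)\,p_jp_k.
\]
Hence $p$ and $p'$ are stationary solutions for the sum kernel $i^\gamma+j^\gamma$. This kernel satisfies \eqref{K}, because $0\le\gamma\le1$. We may assume that $M_1(p)\ge M_1(p')$. Lemma~\ref{LCOOP} and Proposition~\ref{PCOMP}, applied to this kernel, give
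\[
U_l(p-p')\ge0,\qquad l\ge2.
\]
Now consider $F_i=i^{1-\alpha}-\rho\,i^{-\alpha}$. Since $M_1=\rho M_0$ for both $w$ and $w'$, we have $\langle F,p\rangle=\langle F,p'\rangle=0$. As $0<\alpha<1$, the sequence $F$ is increasing, strictly concave and sublinear. Thus $c_l(F)>0$ for all finite $l$, and $c_\infty(F)=0$. By \eqref{REP}, $U_l(p-p')=0$ for all $l$, so $p=p'$. Hence $w$ and $w'$ are proportional, and therefore equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH1}~(b)]
Let $w$ and $w'$ be non-zero stationary solutions with the same ratio $\kappa=M_\alpha/M_\beta$; primes refer to $w'$. Then $p_i=\vartheta_i(p_i+q_i)$ and $p'_i=\vartheta_i(p'_i+q'_i)$, where $\vartheta_i=(1+\kappa i^\gamma)^{-1}$ is strictly decreasing. We put
\[
\Pi_n=P_n-P'_n,\qquad R_n=\Pi_n+Q_n-Q'_n,
\]
so that $\Pi_0=R_0=0$. Summation by parts gives
\begin{equation}\label{V1}
\Pi_n=\sum_{i=1}^n\vartheta_i(R_i-R_{i-1})=\vartheta_nR_n+\sum_{i=1}^{n-1}(\vartheta_i-\vartheta_{i+1})R_i .
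\end{equation}
Subtracting the two identities \eqref{TAIL}, we obtain for $n\ge2$
\begin{equation}\label{V2}
(n-1)R_n=\sum_{j=1}^{n-1}\Big[(P+P')_{n-j}\,R_j+(Q-P+Q'-P')_{n-j}\,\Pi_j\Big].
\end{equation}
All the coefficients in \eqref{V1} and \eqref{V2} are non-negative.

We may assume that $R_1\ge0$. By induction, $R_n\ge0$ and $\Pi_n\ge0$ for all $n$. Then \eqref{V1} gives $\Pi_n\ge(\vartheta_1-\vartheta_2)R_1$ for $n\ge2$. Since $\Pi_n\to0$, we conclude that $R_1=0$. A second induction shows that $R$ and $\Pi$ vanish identically, so $p=p'$.
\end{proof}

\section{Convergence to the stationary solution}\label{SEC5}

\subsection{Estimates on invariant sets}

In this subsection the kernel is given by \eqref{KER} with
\begin{equation}\label{RANGE}
0<\beta<1,\qquad 0<\alpha\le\beta/2,
\end{equation}
so that $\alpha\le1/2$ and $\gamma=\beta-\alpha\ge\max\{\alpha,\beta/2\}$. We denote by $C$ positive constants which depend only on $\beta$. In particular, they do not depend on $\alpha$ or $\rho$.

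\begin{lemma}\label{LEST}
Let $\A$ be an invariant set of mass $\rho$ which is bounded in $Y_4$. Then every $w\in\A$ satisfies
\[
w_i\le C\rho^{\alpha-1}i^{-\alpha}\quad(i\ge1),\qquad M_\alpha(w)\ge\frac{\rho^\alpha}{C},\qquad \frac{\rho^\beta}{C}\le M_\beta(w)\le\rho^\beta.
\]
\end{lemma}

\begin{proof}
The bound $M_\beta\le\rho^\beta$ is Jensen's inequality. We define two sizes $\ell$ and $L$ by
\[
\ell^{\alpha-1}=\max\{i^\alpha w_i:\ w\in\A,\ i\ge1\},\qquad L=\max_{w\in\A}\frac{M_2(w)}{\rho}.
\]
Both maxima are attained, because $i^\alpha w_i\le\rho\,i^{\alpha-1}$ and $\A$ is compact in $Y_3$. For every $w\in\A$,
\[
\sum_{i\le\ell/8}w_i\le\frac{8^{\alpha-1}}{1-\alpha}\le\frac34 .
\]
This gives the first of the following bounds, valid on $\A$:
\begin{equation}\label{E1}
M_\alpha\ge\frac{\ell^\alpha}{12},\qquad M_{\beta-1}\le\Big(1+\frac1\gamma\Big)\ell^{\beta-1},\qquad M_\beta\ge\rho L^{\beta-1}.
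\end{equation}
The second bound is obtained by splitting the sum at $i=\ell$. The third is Jensen's inequality for the probability distribution $iw_i/\rho$.

Let $(w,i)$ realize the maximum defining $\ell$. Then $\Q_i(w)=0$, and therefore
\[
\ell^{\alpha-1}M_\beta\le w_i\sum_ja_{i,j}w_j\le2\sum_{j,k}\frac{j^\alpha k^\beta}{j+k-1}w_jw_k\le2M_\alpha M_{\beta-1}.
\]
Using \eqref{E1} and $M_\alpha\le M_\beta^{\alpha/\beta}$, we get $M_\beta^{\gamma/\beta}\le C\ell^\gamma$. Hence $M_\beta\le C\ell^\beta$ for this $w$, and the last bound in \eqref{E1} yields
\begin{equation}\label{E2}
\frac\rho\ell\le C\Big(\frac L\ell\Big)^{1-\beta}.
\end{equation}

Next, let $w$ realize the maximum defining $L$. For $F_i=i^2$ we have
\[
3\,\Delta F(j,k)=4jk-j^2-k^2-j-k.
\]
Since $\langle F,\Q(w)\rangle=0$, it follows from \eqref{WEAK} that $M_\alpha M_{2+\beta}\le4M_{1+\alpha}M_{1+\beta}$. By H\"older's inequality, $M_{2+\beta}\ge LM_{1+\beta}$ and $M_{1+\alpha}\le\rho L^\alpha$. Together with \eqref{E1}, this gives
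\begin{equation}\label{E3}
L^{1-\alpha}\le48\,\rho\,\ell^{-\alpha},\qquad\text{that is,}\qquad\Big(\frac L\ell\Big)^{1-\alpha}\le48\,\frac\rho\ell .
\end{equation}
Combining \eqref{E2} and \eqref{E3}, we find
\[
\frac\rho\ell\le C\Big(\frac\rho\ell\Big)^{\frac{1-\beta}{1-\alpha}},\qquad\text{where}\quad\frac{1-\beta}{1-\alpha}\le\frac{1-\beta}{1-\beta/2}<1.
\]
Thus $\rho\le C\ell$, and then $L\le C\rho$ by \eqref{E3}. The lemma now follows from \eqref{E1} and the definition of $\ell$.
\end{proof}

\begin{prop}\label{PSMALL}
For $\beta\in(0,1)$ there is $\alpha_0(\beta)\in(0,\beta/2]$ with the following property. If $0<\alpha\le\alpha_0(\beta)$, then every element of an invariant set bounded in $Y_4$ is cooperative, whatever the mass of this set.
\end{prop}

\begin{proof}
Let $w$ be such an element, and suppose that $U_n(\Q(w))=0$. By Lemma~\ref{LSIGN}~(a), only the indices $l>n$ need to be considered. Since $\beta<1$, we have $c_\infty(F^{n,w})=0$, so we may assume that $l$ is finite.

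For $r\in\{\alpha,\beta\}$ we put
\[
\sigma_r=\frac1{M_r}\sum_k\varphi^n_kk^rw_k,\qquad d_r=(l^3-l)\,c_l\big((i^r)_{i\ge1}\big).
\]
Here $\nu_k=M_\beta k^\alpha+M_\alpha k^\beta$. Lemma~\ref{LSIGN}~(c), with $g_k=1$ and with $g_k=k^\alpha/\nu_k$, gives $\sigma_\alpha+\sigma_\beta\ge0$ and $\sigma_\alpha\ge0$. Hence $\sigma_\alpha\ge\sigma:=\max\{-\sigma_\beta,0\}$, and
\[
(l^3-l)\sum_kc_l(a_{\cdot,k})\varphi^n_kw_k=M_\beta d_\alpha\sigma_\beta+M_\alpha d_\beta\sigma_\alpha\ge-\sigma\,(M_\beta d_\alpha-M_\alpha d_\beta).
\]
For $j<n$ we have $\nu_{j+1}-\nu_j\ge\alpha M_\beta n^{\alpha-1}$. Also $\sum_{j<n}j(n-j)=(n^3-n)/6\ge n^3/8$. Therefore \eqref{LOW} gives
\begin{equation}\label{BAL}
(l^3-l)\,c_l(F^{n,w})\ge\frac\alpha4M_\beta\,n^{2+\alpha}-\sigma\,(M_\beta d_\alpha-M_\alpha d_\beta).
\end{equation}
By \eqref{COEF} and the mean value theorem,
\[
d_\alpha\le2\alpha\,l^{1+\alpha},\qquad d_\beta\ge\frac{l^{1+\beta}}{C}.
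\]

If $M_\beta d_\alpha\le M_\alpha d_\beta$, the right-hand side of \eqref{BAL} is non-negative. Otherwise, Lemma~\ref{LEST} gives
\[
l^\gamma\le C\alpha\,\frac{M_\beta}{M_\alpha}\le C\alpha\rho^\gamma .
\]
We take $\alpha_0$ so small that $C\alpha\le1$. As $\gamma\le1$, we obtain $n<l\le C\alpha\rho\le\rho$. Using Lemma~\ref{LEST} once more, and then $\gamma\ge\alpha$, we get
\[
\sigma\le\frac n{M_\beta}\sum_{k\le n}k^\beta w_k\le Cn\Big(\frac n\rho\Big)^{1+\gamma}\le Cn\Big(\frac n\rho\Big)^{1+\alpha}.
\]
Consequently,
\[
\sigma M_\beta d_\alpha\le C\alpha M_\beta\,n^{2+\alpha}\Big(\frac l\rho\Big)^{1+\alpha}\le C\alpha^2M_\beta\,n^{2+\alpha}.
\]
If $\alpha_0$ is small enough, depending only on $\beta$, the right-hand side of \eqref{BAL} is again non-negative.
\end{proof}

\subsection{The linearized equation}

Let the kernel be given by \eqref{KER} with $\alpha\ge0$, and let $w^\star$ be the stationary solution with $M_0=1$ and $M_1=\rho$. By Lemma~\ref{LTAIL}, all its moments are finite. On the complexification of
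\[
Z=\{h\in Y_2:\ M_0(h)=M_1(h)=0\}
\]
we consider the operator $\mathcal Lh=2\Q(w^\star,h)$, with dense domain $Z\cap Y_{2+\beta}$. Constants may now depend on all the parameters.

\begin{lemma}\label{LLIN}
If $w^\star$ is cooperative, then $\mathcal L$ generates an analytic semigroup on $Z$, and there are $C,\omega>0$ such that $\|e^{t\mathcal L}h\|_2\le Ce^{-2\omega t}\|h\|_2$ for all $h\in Z$ and $t\ge0$.
\end{lemma}

\begin{proof}
Let $\nu_i=\sum_ja_{i,j}w_j^\star$, which is comparable to $i^\beta$. We write $\mathcal Lh=-\nu h+\mathcal Kh$, with
\[
(\mathcal Kh)_i=\sum_{j+k>i}\frac{2a_{j,k}}{j+k-1}h_jw_k^\star-w_i^\star\sum_ja_{i,j}h_j .
\]
Since
\[
\frac2{j+k-1}\sum_{i=1}^{j+k-1}i^2\le\frac23(j+k)^2\le\frac34j^2+6k^2,
\]
we have $\|\mathcal Kh\|_2\le\frac34\|\nu h\|_2+C\|h\|_2$. If $\operatorname{Re}z\ge0$, then $|z+\nu_i|\ge\max\{|z|,\nu_i\}$. If moreover $|z|$ is large, $\mathcal K(z+\nu)^{-1}$ has norm at most $7/8$ on $Y_2$. Then $z+\nu-\mathcal K:Y_{2+\beta}\to Y_2$ is invertible, and its inverse has norm at most $8/|z|$ on $Y_2$. This inverse preserves $Z$, because $\Q$ conserves $M_0$ and $M_1$. It is compact, because $\beta>0$.

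Thus $\mathcal L$ is sectorial and has compact resolvent. For such an operator, exponential decay of the semigroup follows once no eigenvalue lies in the closed right half-plane \cite[Chapter~2]{Lun}.

Suppose then that $\mathcal Lh=zh$ with $h\ne0$ and $\operatorname{Re}z\ge0$. Since $U_l(h)\to U_\infty(h)=0$, the quotient $|U_l(h)|/U_l(w^\star)$ attains its positive maximum at a finite index $n$. We normalize $h$ so that this maximum is $1$, and we write $c_l=c_l(F^{n,w^\star})$. As $w^\star$ is stationary and cooperative, $c_l\ge0$ for $l\ne n$. By \eqref{REP}, \eqref{ROW}, \eqref{MONO} and Lemma~\ref{LPOS},
\[
\sum_lc_lU_l(w^\star)=\langle F^{n,w^\star},w^\star-\e\rangle=-\langle F^{n,\e},w^\star\rangle<0 .
\]
In particular $c_n<0$. On the other hand, $zU_n(h)=\sum_lc_lU_l(h)$, so
\[
|z-c_n|\,U_n(w^\star)=\Big|\sum_{l\ne n}c_lU_l(h)\Big|\le\sum_{l\ne n}c_lU_l(w^\star)<|c_n|\,U_n(w^\star).
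\]
This is impossible when $\operatorname{Re}z\ge0$ and $c_n<0$.
\end{proof}

\subsection{Proof of Theorem~\ref{TH2}}

Let $\alpha_0(\beta)$ be given by Proposition~\ref{PSMALL}. By \eqref{MOM}, the trajectory $\{w(t):t\ge1\}$ is relatively compact in every $Y_r$. Its $\omega$-limit set $\A$ is therefore an invariant set, and it is bounded in $Y_4$. All the elements of $\A$ are cooperative. In cases (i) and (ii) this follows from Example~\ref{EX} and Lemma~\ref{LCOOP}, and in case (iii) from Proposition~\ref{PSMALL}.

By Proposition~\ref{PCOMP}, $\A$ consists of one stationary solution, which is $w^\star$ by Theorem~\ref{TH1}~(a). Hence $w^\star$ is cooperative, and $h(t):=w(t)-w^\star$ tends to zero in every $Y_r$.

For $t\ge1$, $h$ takes its values in $Z$, is continuous in $Y_{2+\beta}$ and continuously differentiable in $Y_2$, and solves
\[
\frac{dh}{dt}=\mathcal Lh+\Q(h),\qquad\text{where}\quad\|\Q(h)\|_2\le C\|h\|_{2+\beta}\|h\|_2 .
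\]
Lemma~\ref{LLIN} and Duhamel's formula give, for $t\ge T\ge1$,
\[
\|h(t)\|_2\le C_0e^{-2\omega(t-T)}\|h(T)\|_2+C_0\int_T^te^{-2\omega(t-s)}\|h(s)\|_{2+\beta}\|h(s)\|_2\,ds .
\]
We choose $T$ such that $C_0\|h(s)\|_{2+\beta}\le\omega$ for all $s\ge T$. Gronwall's lemma then yields $\|h(t)\|_2\le Ce^{-\omega t}$, which proves the theorem for $r\le2$. For $r>2$ we combine this bound with \eqref{MOM} and the inequality $\|h\|_r^2\le\|h\|_2\|h\|_{2r-2}$. \qed

\end{document}
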